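\documentclass[12pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item {\it
       Proof.\,}}{\mbox{}~\hfill~$\Box$\end{trivlist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Gr\"obner Cones of Toric Ideals \\ of Codimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Up to a linear change of coordinates, every rational convex polygon with
at least four edges is the cross section of a Gr\"obner cone of a toric
ideal of codimension three. This disproves a conjecture of Sturmfels,
Weismantel and Ziegler. We also solve the polygon problem of Ho\c{s}ten,
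Maclagan and Sturmfels: the chambers of a lattice square can have
arbitrarily many edges.
\end{abstract}

\section{Introduction}

Let $I_\A$ be the toric ideal of an integer $d \times n$ matrix $\A$ of
rank $d$. We assume that $I_\A$ is homogeneous, and we write $m = n-d$
for its codimension. The initial ideal of $I_\A$ with respect to a weight
vector depends only on the linear form which that vector induces on
$\ker(\A) \simeq \R^m$. The closure of the set of linear forms giving a
fixed monomial initial ideal is a {\em Gr\"obner cone} of $I_\A$. It is a
pointed rational cone of dimension $m$; see \cite{St}.

In 1995, Sturmfels, Weismantel and Ziegler \cite[Conjecture 6.1]{SWZ}
conjectured that the number of facets of a Gr\"obner cone is bounded by a
function of $m$ alone. This is obvious for $m \leq 2$. We show that in
the next case the shape of the cone is not restricted at all.

\begin{theorem} \label{main-thm}
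Let $\Gamma \subset \R^3$ be a three-dimensional pointed rational cone
with $r \geq 4$ facets. There is a homogeneous toric ideal of codimension
$3$ in $4r-6$ variables which has a Gr\"obner cone that is the image of
$\Gamma$ under a rational linear isomorphism. Hence the conjecture of
Sturmfels, Weismantel and Ziegler fails in every codimension $m \geq 3$.
\end{theorem}

Section 2 explains how the Gr\"obner cones we need are read off a Gale
diagram, and Theorem \ref{main-thm} is proved in Section 3. In Section 4
we show that, in codimension four, there is no bound even if the number
of variables is fixed. Section 5 concerns a planar form of the problem.
Draw all segments that join two lattice points of a convex lattice
polygon $P$. They cut $P$ into convex regions called {\em chambers}. Let
$\mu(P)$ be the largest number of edges of a chamber.

\begin{theorem} \label{square-thm}
The square $P_n = [0,n]^2$ satisfies
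$\,\mu(P_n) \geq \bigl(\frac{1}{5} - o(1)\bigr) \ln n\,$ as $n \to \infty$.
\end{theorem}

Ho\c{s}ten, Maclagan and Sturmfels \cite{HMS} asked whether $\mu(P)$ is
bounded by a constant independent of $P$, and they called this the
{\em polygon problem}. Theorem \ref{square-thm} says that the answer is
no, even for squares. They had shown that the chambers of $P$ are the
cross sections of the Gr\"obner cones of a lattice ideal of codimension
three, so their question is a special case of the conjecture above.

To our knowledge, the earlier lower bounds for both problems came from
individual examples. The value $4$ was proposed in \cite{SWZ} as the
bound for $m=3$. Huber and Thomas \cite{HT} refuted this by computing
Gr\"obner cones with five and six facets. Chambers with more edges were
found in computer searches, notably by Pfetsch and Ziegler; see the
account in \cite{HMS}.

\smallskip

We work with Gale diagrams, following Dueck, Ho\c{s}ten and Sturmfels \cite{DHS}. They
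determine Gr\"obner bases of normal toric ideals of codimension two from
the sign pattern of the Gale diagram. Their decisive test, a criterion of
Seb\H{o}, asks whether some lattice vector in $\ker(\A)$ fits below a
given vector. Our main step resembles this test. Starting from
a cone, we design a Gale diagram in which every lattice vector outside
the cone and its negative has a smaller lattice vector below it. No such
vector can then occur in a reduced Gr\"obner basis.

The conjecture comes from sensitivity analysis in integer programming
\cite{SWZ,ST}. Fix a Gale diagram $b_1,\ldots,b_n \in \Z^m$ of $\A$, and
consider the problem of optimizing a linear form over
$\{z \in \Z^m : b_i \cdot z \leq c_i \hbox{ for all } i\}$. Two generic
forms lie in the same Gr\"obner cone exactly when they select the same
optimum for every integer right hand side $c$. By Theorem~\ref{main-thm},
this region of stability can require arbitrarily many inequalities for
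integer programs in three variables.

\section{Symmetric Gale Diagrams}

In this section we recall the one class of toric ideals that we use.
Let $b_1,\ldots,b_s$ be linear forms which generate the group
${\rm Hom}(\Z^m,\Z)$, and let $\B$ be the $s \times m$ matrix that has
them as rows. The lattice
\[ \bigl\{ \, (\B g, -\B g) \,:\, g \in \Z^m \, \bigr\} \,\, \subset \,\, \Z^{2s} \]
is saturated of rank $m$, and each of its vectors has coordinate sum
zero. Hence it defines a homogeneous toric ideal $J_\B$ of codimension
$m$ in the variables $x_1,\ldots,x_s,y_1,\ldots,y_s$. The Gale diagram of
$J_\B$ is $\pm b_1,\ldots,\pm b_s$. Such ideals are said to be of
{\em Lawrence type} \cite[Chapter 7]{St}. The binomial that corresponds
to $g \in \Z^m$ is
\[ M_g - M_{-g}, \qquad \hbox{where} \quad
   M_g \,=\, x^{(\B g)^+} y^{(\B g)^-} . \]
We identify weight vectors with the linear forms $w$ they induce on
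$\R^m$. Thus $M_g$ is the initial term of this binomial when $w(g) > 0$.

For $g', g \in \Z^m$ we write $g' \sqsubseteq g$ if, for every $i$, the
number $b_i(g')$ lies in the closed interval with endpoints $0$ and
$b_i(g)$. A nonzero $g$ is a {\em Graver vector} if $0$ and $g$ are the
only vectors $g' \sqsubseteq g$. The set $\G$ of Graver vectors is
finite, and $\G = -\G$. The next statement is a standard consequence of
\cite[Theorem 7.1]{St}. We give the short argument.

\begin{proposition} \label{lawrence}
Let $w$ be a linear form on $\R^m$ which vanishes on no Graver vector,
and let $C(w)$ be the cone spanned by $\{g \in \G : w(g) > 0\}$. Then the
Gr\"obner cone of $J_\B$ containing $w$ is the dual cone of $C(w)$. Its
facets are in bijection with the extreme rays of $C(w)$.
\end{proposition}

\begin{proof}
By \cite[Lemma 4.6]{St}, every reduced Gr\"obner basis of $J_\B$ consists
of binomials $M_g - M_{-g}$ with $g \in \G$. Therefore
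${\rm in}_w(J_\B)$ is generated by the monomials $M_g$ with $g \in \G$
and $w(g) > 0$. So this ideal depends only on the signs of $w$ on $\G$.

Conversely, the monomials congruent to $M_g$ modulo $J_\B$ arise by
subtracting $(\B g', -\B g')$ from its exponent vector. The result is
nonnegative if and only if $g' \sqsubseteq g$. For $g \in \G$ this leaves
only $M_g$ and $M_{-g}$. A monomial initial ideal contains exactly one of
these two, and so it determines the sign of $w(g)$.

We conclude that the Gr\"obner cone is the dual of $C(w)$. The cone
$C(w)$ is pointed and $m$-dimensional, which gives the last assertion.
\end{proof}

\section{Codimension Three}

We now construct the Gale diagram for Theorem \ref{main-thm}. Fix
$N \geq 2$ and lattice points $p_t = (\alpha_t,\beta_t) \in \Z^2$, for
$t = 1,\ldots,N$, such that
\begin{equation} \label{staircase}
\alpha_t - \alpha_{t+1} \,\geq\, 2N \quad \hbox{and} \quad
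\beta_t \,<\, \beta_{t+1} \qquad \hbox{for} \,\,\, t = 1,\ldots,N-1 .
\end{equation}
For a vector $g = (\xi,\eta,h) \in \Z^3$ we abbreviate
\[ X_t \,=\, \xi - h \alpha_t \qquad \hbox{and} \qquad
   Y_t \,=\, \eta - h \beta_t . \]
The indices $j = 0,1,\ldots,2N-1$ are grouped into pairs by setting
$t(j) = t$ for $j \in \{2t-2,\,2t-1\}$. Let $\B$ be the matrix whose
$2N+1$ rows are the form $h$ and the forms
\begin{equation} \label{forms}
b_j(g) \,\, = \,\, X_{t(j)} \,-\, j \, Y_{t(j)}
\qquad \hbox{for} \,\,\, j = 0,1,\ldots,2N-1 .
\end{equation}
In the plane $h=1$, the equation $b_j = 0$ defines the line through
$p_{t(j)}$ with direction $(j,1)$. So two lines pass through each point
$p_t$. The forms $h, b_0, b_1$ are a basis of ${\rm Hom}(\Z^3,\Z)$, and
hence Section 2 applies.

Our test vectors are $e_1 = (1,0,0)$ and $u_k = (k,1,0)$ for
$0 \leq k \leq 2N-1$. The form $h$ vanishes on them, and
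\begin{equation} \label{test}
b_j(e_1) \,=\, 1, \qquad b_j(-u_k) \,=\, j-k .
\end{equation}
The following lemma is the main step.

\begin{lemma} \label{below}
Let $g = (\xi,\eta,h) \in \Z^3$ with $h \geq 1$. Suppose that, for each
$t$, at least one of $X_t$ and $Y_t$ is negative. Then either
$e_1 \sqsubseteq g$, or $-u_k \sqsubseteq g$ for some $k$. In particular,
$g$ is not a Graver vector.
\end{lemma}

\begin{proof}
We write $b_j$ for the integer $b_j(g)$. From (\ref{staircase}) and
$h \geq 1$ we get
\begin{equation} \label{steps}
X_{t+1} \,\geq\, X_t + 2N \qquad \hbox{and} \qquad Y_{t+1} \,<\, Y_t .
\end{equation}
We first record two facts about the sequence $b_0,b_1,\ldots,b_{2N-1}$.

\smallskip

(a) If $Y_{t(j)} \geq 0$, then $b_j \leq X_{t(j)} \leq -1$.

(b) If $Y_{t(j)} < 0$, then $b_i \geq b_j + (i-j)$ for all $i \geq j$.

\smallskip

\noindent
Fact (a) follows from (\ref{forms}) and the hypothesis. For (b), suppose
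$Y_{t(j)} < 0$ and $j < 2N-1$. By (\ref{steps}) we have
$Y_{t(j+1)} \leq Y_{t(j)} < 0$ and $X_{t(j+1)} \geq X_{t(j)}$. Hence
\[ b_{j+1} \,\geq\, X_{t(j)} - (j+1) Y_{t(j)} \,=\, b_j - Y_{t(j)}
   \,\geq\, b_j + 1 , \]
and (b) follows by induction on $i$.

If all $b_j$ are positive, then $e_1 \sqsubseteq g$ by (\ref{test}).
Otherwise let $k$ be the largest index with $b_k \leq 0$. We claim that
$-u_k \sqsubseteq g$. By (\ref{test}), this means
\begin{equation} \label{goal}
b_j \,\geq\, j-k \,\,\, \hbox{for} \,\, j > k
\qquad \hbox{and} \qquad
b_j \,\leq\, j-k \,\,\, \hbox{for} \,\, j < k .
\end{equation}

Let $j > k$. Since $b_{k+1} \geq 1$, fact (a) shows that
$Y_{t(k+1)} < 0$. Now (b) gives $b_j \geq b_{k+1} + (j-k-1) \geq j-k$.

Let $j < k$. If $Y_{t(j)} < 0$, then (b) gives
$b_j \leq b_k - (k-j) \leq j-k$. So we may assume $Y_{t(j)} \geq 0$. By
(a) we have $b_j \leq X_{t(j)} \leq -1$, and this settles the case
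$j = k-1$.

It remains to treat $j \leq k-2$, where $t(j) < t(k)$. Observe that
$X_{t(k)} \leq 0$. Indeed, this holds by (a) if $Y_{t(k)} \geq 0$, and
otherwise $X_{t(k)} = b_k + k Y_{t(k)} \leq 0$. Using (\ref{steps}) we
obtain
\[ b_j \,\leq\, X_{t(j)} \,\leq\, X_{t(k)} - 2N \,\leq\, -2N \,<\, j-k . \]
This proves (\ref{goal}). Finally, the test vectors are nonzero, and they
differ from $g$ because their last coordinate is $0$.
\end{proof}

Let $e_2 = (0,1,0)$, and let $C \subset \R^3$ be the pointed cone spanned by
\begin{equation} \label{generators}
e_1, \,\, e_2, \,\, (p_1,1), \,\ldots,\, (p_N,1) .
\end{equation}

\begin{proposition} \label{graver}
The vectors {\rm (\ref{generators})} are Graver vectors, and every Graver
vector lies in $C$ or in $-C$. Hence the dual cone of $C$ is a Gr\"obner
cone of $J_\B$.
\end{proposition}

\begin{proof}
Let $g' = (\xi',\eta',h') \in \Z^3$. If $g' \sqsubseteq (p_t,1)$, then
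$b_{2t-2}(g') = b_{2t-1}(g') = 0$, so $g' = h' \cdot (p_t,1)$ with
$h' \in \{0,1\}$. If $g' \sqsubseteq e_2$, then $h' = 0$ and
$\xi' = b_0(g') = 0$, and the form $b_1$ gives $\eta' \in \{0,1\}$. If
$g' \sqsubseteq e_1$, then $h' = 0$, and both $b_0(g') = \xi'$ and
$b_2(g') = \xi' - 2\eta'$ lie in $\{0,1\}$. This forces $\eta' = 0$. So
the vectors (\ref{generators}) are Graver vectors.

Now let $g = (\xi,\eta,h)$ be any Graver vector. After a change of sign
we may assume $h \geq 0$. If $h \geq 1$, then Lemma \ref{below} provides
an index $t$ with $X_t \geq 0$ and $Y_t \geq 0$, and
\[ g \,\, = \,\, h \cdot (p_t,1) \,+\, X_t \cdot e_1 \,+\, Y_t \cdot e_2
   \,\, \in \,\, C . \]
If $h = 0$ and $g \notin C \cup -C$, then $\xi$ and $\eta$ have opposite
signs, say $\xi > 0 > \eta$. In this case $b_j(g) = \xi - j \eta \geq 1$
for all $j$. Hence $e_1 \sqsubseteq g$ and $e_1 \neq g$, a contradiction.

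Choose a linear form $w$ that is positive on $C \setminus \{0\}$. By what
we have shown, $w$ vanishes on no Graver vector, and $C(w) = C$. The last
assertion now follows from Proposition \ref{lawrence}.
\end{proof}

\noindent
{\sl Proof of Theorem \ref{main-thm}: }
The dual cone of $\Gamma$ has $r$ extreme rays. Put $N = r-2$. Choose
rational coordinates $(\xi,\eta,h)$ in which this dual cone lies in the
half space $h \geq 0$ and one of its facets is spanned by $e_1$ and
$e_2$. Its intersection with the plane $h=1$ is then
\[ {\rm conv}(p_1,\ldots,p_N) \, + \, \R^2_{\geq 0} , \]
where the rational points $p_t = (\alpha_t,\beta_t)$ are the vertices of
this polyhedron. No vertex is coordinatewise larger than or equal to
another one. We can therefore number them so that the $\alpha_t$ strictly
decrease and the $\beta_t$ strictly increase. After multiplying $\xi$ and
$\eta$ by a suitable positive integer, all $p_t$ lie in $2N \Z^2$, and
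(\ref{staircase}) holds.

In these coordinates the dual cone of $\Gamma$ is $C$. By Proposition
\ref{graver}, $\Gamma$ is a Gr\"obner cone of $J_\B$. This ideal has
codimension $3$ and $2(2N+1) = 4r-6$ variables.

For $m > 3$ we extend the lattice by $m-3$ new coordinates, and we add
the new coordinate functions as rows of $\B$. The only new Graver vectors
are the new unit vectors and their negatives. Hence
$\Gamma \times \R_{\geq 0}^{m-3}$ is a Gr\"obner cone in codimension $m$.
It has $r+m-3$ facets, and $r$ is arbitrary. \hfill $\Box$

\begin{remark} \rm
For an explicit family take $p_t = 2N \cdot (-t,t^2)$. The entries of
$\B$ are then $O(N^4)$, the ideal $J_\B$ has $4N+2$ variables, and one of
its Gr\"obner cones has exactly $N+2$ facets.
\end{remark}

\section{Ten Variables}

The ideals in Section 3 use more and more variables. One might hope to
rescue the conjecture by letting the bound depend on $n$. This fails in
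codimension four. We use the following result.

\begin{lemma} \label{rubin} {\rm \cite{Ru}} \
For every $N$ there are integers $1 < a < b$ and $T \geq 1$ such that the
convex hull of $\{(z_1,z_2) \in \Z_{\geq 0}^2 : a z_1 + b z_2 \leq T\}$ has
at least $N$ vertices.
\end{lemma}

The device of placing this polygon on a hyperplane is known from the
lower bounds of Shevchenko and Zolotykh \cite{SZ} for threshold functions.

\begin{theorem} \label{ten}
The number of facets of a Gr\"obner cone is unbounded among homogeneous
toric ideals of codimension $4$ in $10$ variables.
\end{theorem}

\begin{proof}
Take $a,b,T$ from Lemma \ref{rubin}. We apply Section 2 to the five
coordinate functions on the rank four lattice
\[ \bigl\{ \, (\xi,h) = (\xi_0,\xi_1,\xi_2,\xi_3,h) \in \Z^5 \,:\,
   \xi_0 + \xi_1 + \xi_2 + \xi_3 = T h \, \bigr\} . \]
Let $g = (\xi,h)$ be a nonzero vector in this lattice. If
$\xi_i > 0 > \xi_j$, then $(e_i - e_j,0) \sqsubseteq g$. Otherwise, up to
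sign, we have $\xi \geq 0$ and $h \geq 1$. Then $(\xi',1) \sqsubseteq g$
for any integer vector $0 \leq \xi' \leq \xi$ with coordinate sum $T$.
Hence the Graver vectors are the vectors $(e_i - e_j,0)$ with $i \neq j$
and the vectors $\pm (\xi,1)$ with $\xi \geq 0$.

Put $w_0 = \xi_1 + a \xi_2 + b \xi_3 - Th$. Since $0,1,a,b$ are distinct,
$w_0$ vanishes on no vector $(e_i - e_j,0)$. Let
$w = w_0 + \varepsilon h$ with $\varepsilon > 0$ small. Then $w$ vanishes
on no Graver vector, and $w_0$ is nonnegative on $C(w)$. The face of
$C(w)$ on which $w_0 = 0$ is spanned by the lattice vectors $(\xi,1)$
with $\xi \geq 0$ and
\[ \xi_1 \,=\, T - a \xi_2 - b \xi_3 , \qquad
   \xi_0 \,=\, (a-1) \xi_2 + (b-1) \xi_3 . \]
These form an affine copy of the point set in Lemma \ref{rubin}. So this
face, and hence $C(w)$, has at least $N$ extreme rays. Proposition
\ref{lawrence} completes the proof.
\end{proof}

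We do not know whether, in codimension three, the number of facets is
bounded by a function of the number of variables.

\section{Chambers of a Square}

In this section we prove Theorem \ref{square-thm}. The chamber we find
lies between the two lowest rows of lattice points, close to a corner of
the square. Only $N+1$ points of the bottom row matter there, and $N$ of
them contribute one edge each.

\begin{lemma} \label{chamber}
Let $N, M, L, n$ be positive integers such that $L$ is divisible by each
of $\,1,\ldots,N$, and
\begin{equation} \label{params}
M \geq N+3, \qquad L \geq 4N^2 M, \qquad
LM - (M-N) \,\leq\, n+2 \,\leq\, LM .
\end{equation}
Then $\mu(P_n) \geq N$.
\end{lemma}

\begin{proof}
We translate the square to $[-N,n-N] \times [0,n]$, and we work in the
open strip $0 < y < 1$. The segments that meet this strip join a point
$(-a,0)$ to a point $(c,j)$, where
\[ N-n \leq a \leq N, \qquad -N \leq c \leq n-N, \qquad 1 \leq j \leq n . \]
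Inside the strip, such a segment is defined by $(x+a)/y = (c+a)/j$. The
projective change of coordinates $\sigma = -x/y$, $\,\tau = M - 1/y$ maps
the strip onto the half plane $\tau < M-1$. In the new coordinates the
segments starting at $(-a,0)$ become the lines
\[ \sigma + a \tau \,=\, \varphi, \qquad \hbox{where} \quad
   \varphi \, \in \, F_a \, = \,
   \Bigl\{ \, aM - \frac{c+a}{j} \,:\,
   -N \leq c \leq n-N, \,\, 1 \leq j \leq n \, \Bigr\} . \]
Let $f(a) = a/(L-a)$, and consider the open convex set
\[ U \,=\, \Bigl\{ \, (\sigma,\tau) \,:\, -\frac{1}{n} < \sigma < 0
   \,\,\, \hbox{and} \,\,\, 0 < \sigma + a \tau < f(a)
   \,\, \hbox{for} \,\, a = 1,\ldots,N \, \Bigr\} . \]
The inequalities for $a=1$ show that $0 < \tau < f(1) + 1/n < 1$ on $U$.
So the points of $U$ satisfy $0 < y < 1$ and $0 < x < 1$, and they lie in
the square.

We first check that no segment meets $U$. There are three cases.

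If $a < 0$, then $(c+a)/j \geq a-N$. So every element of $F_a$ is at most
$a(M-1) + N$. Since $M \geq N+3$, this number is at most $a-1$. On the
other hand, $\sigma + a\tau > a-1$ on $U$.

If $a = 0$, then $F_0$ consists of fractions with denominator at most
$n$. None of them lies strictly between $-1/n$ and $0$.

If $1 \leq a \leq N$, then $K = L/a - 1$ is a positive integer and
$f(a) = 1/K$. Suppose that $0 < aM - (c+a)/j < 1/K$. The middle term is
an integer multiple of $1/j$, so $j \geq K+1$. It follows that
\[ c+a \,\, > \,\, (K+1) \Bigl( aM - \frac{1}{K} \Bigr)
   \,\, = \,\, LM - 1 - \frac{1}{K} \,\, \geq \,\, LM - 2 \,\, \geq \,\, n . \]
This contradicts $c + a \leq (n-N) + N$. Hence $U$ lies in a single chamber.

Now fix $a \in \{1,\ldots,N\}$. The line $\sigma + a\tau = f(a)$ comes
from a segment. To see this, take $j = K$ and $c = aMK - 1 - a$. These
values are allowed, because $K < L \leq n$ and
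\[ 0 \,\leq\, c \,=\, (L-a)M - 1 - a \,\leq\, (L-1)M - 2 \,\leq\, n-N \]
by (\ref{params}). They give $aM - (c+a)/j = 1/K$, as required.

On this line we consider the point
\[ (\sigma,\tau) \,\, = \,\,
   \Bigl( \, - \frac{a^2}{(L-a)^2} \, , \,\, \frac{L}{(L-a)^2} \, \Bigr) . \]
We claim that it satisfies all other inequalities of $U$ strictly. For
$1 \leq i \leq N$,
\[ f(i) - (\sigma + i \tau) \,=\, \frac{L \, (i-a)^2}{(L-i)(L-a)^2}
   \qquad \hbox{and} \qquad
   \sigma + i \tau \,=\, \frac{iL - a^2}{(L-a)^2} . \]
The first number is positive for $i \neq a$, and the second is positive
because $L > N^2$. We have $\sigma < 0$, and $\sigma > -1/n$ follows from
\[ n a^2 \,\, < \,\, L M N^2 \,\, \leq \,\, L^2/4 \,\, \leq \,\, (L-a)^2 . \]
This proves the claim.

We conclude that the boundary of $U$ contains an interval of each of the
$N$ distinct lines $\sigma + a\tau = f(a)$. Since these lines come from
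segments, the chamber containing $U$ has an edge on each of them.
\end{proof}

It remains to choose $L$ and $M$ for a given side length $n$.

\vskip 0.2cm
\noindent {\sl Proof of Theorem \ref{square-thm}: }
Let $N \geq 2$ and $q = 4N^2 \cdot {\rm lcm}(1,\ldots,N)$. We show that
$\mu(P_n) \geq N$ whenever $n \geq (5q)^5$. This suffices, because the
prime number theorem gives $\ln q = (1+o(1))N$.

Put $D = q + \frac{1}{2}$ and $\rho = \sqrt{(n+2)/D}$. Since
$D \leq \frac{5}{4} q$, we have $\rho \geq 50 q^2$. The integers
$M_j = \lfloor \rho \rfloor - j$, for $j = 0,1,\ldots,2q$, lie between
$(1-\varepsilon)\rho$ and $\rho$, where $\varepsilon = 3/(50q)$. Hence
\[ \frac{n+2}{M_{j+1}} - \frac{n+2}{M_j} \,\, = \,\,
   \frac{D \rho^2}{M_j M_{j+1}} \]
lies between $D$ and
$D(1-\varepsilon)^{-2} \leq D(1+3\varepsilon) < D + \frac{1}{4}$.

So the sequence $\gamma_j = (n+2)/M_j - jq$ increases in steps of size
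between $\frac{1}{2}$ and $\frac{3}{4}$, and
$\gamma_{2q} \geq \gamma_0 + q$. Therefore some $\gamma_j$ lies below a
multiple of $q$ by at most $\frac{3}{4}$. For $M = M_j$ this means that
there is a multiple $L$ of $q$ with
\[ L - \frac{3}{4} \,\, \leq \,\, \frac{n+2}{M} \,\, \leq \,\, L . \]
We have $M \geq 49 q^2$, so $M \geq N+3$ and $\frac{3}{4} M \leq M-N$.
Moreover,
\[ L \,\, \geq \,\, \frac{n+2}{\rho} \,\, = \,\, D\rho \,\, \geq \,\, qM
   \,\, \geq \,\, 4N^2 M . \]
Thus all conditions in (\ref{params}) hold, and Lemma \ref{chamber} gives
$\mu(P_n) \geq N$. \hfill $\Box$

\end{document}
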